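# Exactly Solvable Upper and Lower Hamiltonians for the Trihydrogen Dication

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $H_3^{++}$ in any geometry, and for every other one-electron molecule with fixed nuclei, we construct two sequences of exactly solvable Hamiltonians, one above the Coulomb Hamiltonian and one below it. Their levels are the roots of finite determinants built from elementary one- and two-center integrals. Every bound-state energy lies between the corresponding roots, and for determinants of size $\nu$ the enclosure has width $O(\exp(-c\nu^{1/3}))$. We also show that Glasser's sequence of separable Hamiltonians does not converge to the Coulomb problem, and that one-center Sturmian expansions of the potentials cannot converge exponentially.

## 1. Introduction

The dication $H_3^{++}$ is the simplest molecular system whose Schrödinger equation does not separate. Its energy surface has been computed by Conroy [1] and, for the equilateral triangle, by Medel-Cobaxin, Alijah and Turbiner [2]. Variational calculations of this sort require three-center integrals and bound the energy only from above, whereas an argument against binding needs a bound from below.

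Glasser [3] proposed to avoid these integrals by replacing each Coulomb potential with a separable one built from hydrogen bound states. He solved the first such model for isosceles triangles. At the reference geometry he quotes, it gives $\sqrt{-E}$ to about 10%. He suggested that keeping more states would lead to the true molecule.

A convergent scheme of this kind already follows from Fock's treatment of hydrogen [4]. Shibuya and Wulfman [5] extended that treatment to several centers, and Monkhorst and Jeziorski [6] obtained from it secular equations with only two-center integrals; see also [7], and [8] for Sturmian separable expansions in general. Lower bounds have traditionally come from Temple-type inequalities, which need multi-center integrals of the squared potential [9], or from intermediate problems [10, 11, 12]. Liu [13] has recently given two-sided finite element bounds for Coulomb potentials, with an error governed by the mesh size. For singular potentials on bounded domains, $hp$ finite elements with $\nu$ unknowns converge like $\exp(-c\nu^{1/4})$ [14], but do not provide an enclosure. To my knowledge no earlier method combines closed-form matrix elements, guaranteed bounds on both sides and exponential convergence.

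This note gives such a method. In units $\hbar=2m=e^2/2=1$, with $p^2=-\nabla^2$, let

$$H=p^2-V,\qquad V=\sum_{j=1}^K V_j,\qquad V_j=\frac{2Z_j}{r_j},\qquad r_j=|x-R_j|. \tag{1.1}$$

Here $K\ge2$, the $R_j$ are distinct, $Z_j>0$ and $Z=\sum Z_j$. The dication has $K=3$ and $Z_j=1$. The levels $E_1<E_2\le\cdots<0$ accumulate only at zero.

All functions are real, and $A[u]=\langle u,Au\rangle$ denotes a quadratic form. We put $T=p^2+1$ and write $\|u\|_1^2=T[u]$ for the norm of the Sobolev space $\mathcal H^1$, with dual norm $\|\cdot\|_{-1}$. The positive constants $C,c$ may depend on the molecule and the level, but not on $N$.

**Theorem.** *For every integer $N\ge 2Z$, equation (3.7) below defines self-adjoint operators $H_N^\pm=\mu_\pm p^2+\lambda_\pm+(\text{finite rank})$ with the following properties.*

*(a) Their levels below $\lambda_\pm$ are the roots of a determinant of size $\nu\le C_KN^3$. Its entries are formed by rational operations from one- and two-center integrals, all of which are elementary functions of the energy and the geometry.*

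*(b) $H_N^-\le H\le H_N^+$. Hence their min-max levels satisfy $E_k^-(N)\le E_k\le E_k^+(N)$ for all $k$ and $N$.*

*(c) For each $k$,*

$$E_k^+(N)-E_k^-(N)\le Ce^{-cN}. \tag{1.2}$$

*For large $N$ both numbers are eigenvalues, and their normalized eigenfunctions lie within $Ce^{-cN}$, in $\mathcal H^1$, of the eigenspace of $H$ at $E_k$.*

The construction uses the truncation device of Bazley and Fox [10] and the inner projection [11]. The use of extra functions in spheres about the nuclei goes back to Slater [15]. What is new is an arrangement of these ideas that keeps both inequalities without a three-center integral, and the proof of its rate. Parts (a) and (b) are proved in Section 3, and part (c) in Section 4.

## 2. Hydrogen atom

### 2.1 The bound states are not enough

Let $U=2/r$ and $h=p^2-U$. Let $P$ project onto the span of any set, finite or infinite, of bound states of $h$. The models of [3] replace $U$ by $UP$, translated to each proton.

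**Proposition 1.** *There is a $d>0$, independent of $P$, with the following property. If the three protons lie within distance $d$ of one point, the model has no real eigenvalue below $-8.5$, while $E_1<-8.9$.*

*Proof.* Take that point as origin. For normalized $u$ in the range of $P$, put $t=\|\nabla u\|^2$ and $h[u]=s^2-1$, so that $0\le s\le1$. Since $U[u]\le2\sqrt t$, we have $\sqrt t\le1+s$. Therefore

$$\|u\|_1^2\le5,\qquad \|Uu\|\le8,\qquad (p^2-3U)[u]=3h[u]-2t\ge s^2-4s-5\ge-8, \tag{2.1}$$

where the second bound is Hardy's inequality.

For $\psi\in\mathcal H^1$ put $u=P\psi$ and $w=\psi-u$. Then $\langle w,u\rangle=\langle w,hu\rangle=0$. So for $\epsilon\ge8.5$,

$$\begin{aligned}\langle\psi+u,(p^2+\epsilon-3UP)\psi\rangle&=(p^2+\epsilon)[w]+2(p^2+\epsilon-3U)[u]\\&\ge\|w\|_1^2+\|u\|^2\ge\tfrac16\|\psi\|_1^2.\end{aligned}$$

Translation through a distance at most $d$ differs from the identity by at most $d$, as a map from $\mathcal H^1$ to $L^2$ or from $L^2$ to $\mathcal H^{-1}$. Since $\|UP\|\le8$, moving the three potentials to the protons changes the left side by at most $48d(1+\sqrt5)\|\psi\|_1^2$. Thus $-\epsilon$ is not an eigenvalue when $d<10^{-3}$.

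On the other hand, the Rayleigh quotient of $e^{-3r}$ for $H$ tends to $-9$ as $d\to0$. ∎

The continuum omitted in [3] therefore leaves an error that no number of bound states removes.

### 2.2 Upper and lower separable potentials

The Coulomb Sturmians about $R_j$ include the continuum. They are the functions $r_j^le^{-r_j}L_{n-l-1}^{2l+1}(2r_j)Y_{lm}$, which we denote by $\chi_{n\tau}$ with $\tau=1,\dots,n^2$. They satisfy $T\chi_{n\tau}=(2n/r_j)\chi_{n\tau}$ and, once normalized, form an orthonormal basis of $\mathcal H^1$ [4]. With $t_{n\tau}=T\chi_{n\tau}$ we have, as forms,

$$T=\sum_{n,\tau}|t_{n\tau}\rangle\langle t_{n\tau}|,\qquad V_j=\sum_{n,\tau}\frac{Z_j}{n}|t_{n\tau}\rangle\langle t_{n\tau}|. \tag{2.2}$$

Put $a_j=Z_j/(N+1)$ and define

$$\begin{aligned}W_j^+&=\sum_{n\le N,\,\tau}\frac{Z_j}{n}|t_{n\tau}\rangle\langle t_{n\tau}|,\\ W_j^-&=a_jT+\sum_{n\le N,\,\tau}\Big(\frac{Z_j}{n}-a_j\Big)|t_{n\tau}\rangle\langle t_{n\tau}|.\end{aligned} \tag{2.3}$$

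Comparing coefficients in (2.2) shows that the remainders obey

$$D_j^\pm:=\pm(V_j-W_j^\pm),\qquad 0\le D_j^\pm\le a_jT. \tag{2.4}$$

In a molecule these remainders act on the cusps at the other nuclei, which functions centered at $R_j$ resolve slowly (Section 4.4). We now correct for this.

## 3. Triangular molecule

Nothing below depends on the number of nuclei being three, so we keep $K$ general.

### 3.1 Functions in balls

Let $R_{ij}=|R_i-R_j|$ and $b=\frac13\min_{i\ne j}R_{ij}$. Given a ball with center $R$ and radius $\rho$, and a cutoff $L$, consider the span of the functions

$$(1-r^2/\rho^2)^2\,r^k\,Y(x-R)\,\mathbf 1_{r<\rho},\qquad r=|x-R|,\quad 0\le k\le N+1, \tag{3.1}$$

where $Y$ is a homogeneous harmonic polynomial of degree at most $L$. These functions lie in the domain of $p^2$.

To nucleus $j$ we assign two families of balls:

- the $K$ disjoint *small balls*, with centers $R_i$, radius $b$ and $L=N$;
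- the *large balls*, with center $R_j$, radii $\rho_m=2^mb$ and $L=\lfloor N/m\rfloor$, for $1\le m\le m_N=\lceil\log_2N\rceil$.

Let $\mathcal S_j$ be the direct sum of the corresponding spans. Since $\sum m^{-2}<\infty$, its dimension is $O(KN^3)$. An element $g\in\mathcal S_j$ has one component $g_B$ for each ball $B$. We write $g$ also for the function $\sum_Bg_B$, and set $|g|^2=\sum_B\|g_B\|^2$.

In the small ball about $R_i$, $i\neq j$, we have $r_i\le R_{ij}/3$ and

$$V_j=2Z_j\sum_{l\ge0}\frac{r_i^l}{R_{ij}^{l+1}}P_l(\cos\gamma), \tag{3.2}$$

where $\gamma$ is the angle between $x-R_i$ and $R_j-R_i$. The terms with $l\le N$ form a polynomial that differs from $V_j$ there by at most

$$\delta_j=Z_j3^{-N-1}/b.$$

Define $\widehat V_jg$ by multiplying the component in each such ball by this polynomial, and each component centered at $R_j$ by $V_j$ itself. Put $\widehat D_j^\pm g=\pm(\widehat V_jg-W_j^\pm g)$. The small balls are disjoint, so

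$$\|D_j^\pm g-\widehat D_j^\pm g\|\le\delta_j|g|. \tag{3.3}$$

### 3.2 The two Hamiltonians

Define

$$F_j^\pm[u]=\max_{g\in\mathcal S_j}\Big\{2\langle u,\widehat D_j^\pm g\rangle-D_j^\pm[g]-\delta_j|g|^2\Big\}. \tag{3.4}$$

Let $\{g_q\}$ be a basis of $\mathcal S_j$ taken from (3.1), and let $\mathbf M$ be the matrix of the positive definite form $D_j^\pm[g]+\delta_j|g|^2$. Then $F_j^\pm$ is the nonnegative finite-rank operator

$$F_j^\pm=\sum_{q,q'}(\mathbf M^{-1})_{qq'}\,|\widehat D_j^\pm g_q\rangle\langle\widehat D_j^\pm g_{q'}|. \tag{3.5}$$

Put $\Omega_j^\pm=D_j^\pm-F_j^\pm+\delta_j$. By (3.3), replacing $\widehat D_j^\pm$ with $D_j^\pm$ changes the braces in (3.4) by at most $\delta_j(\|u\|^2+|g|^2)$. Also

$$2\langle u,D_j^\pm g\rangle-D_j^\pm[g]=D_j^\pm[u]-D_j^\pm[u-g].$$

The expression in braces therefore lies between

$$D_j^\pm[u]-D_j^\pm[u-g]-\delta_j\|u\|^2-2\delta_j|g|^2\quad\text{and}\quad D_j^\pm[u]+\delta_j\|u\|^2 .$$

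With (2.4), this gives, for every $u\in\mathcal H^1$ and $g\in\mathcal S_j$,

$$0\le\Omega_j^\pm[u]\le a_j\|u-g\|_1^2+2\delta_j\big(\|u\|^2+|g|^2\big). \tag{3.6}$$

With $a=\sum a_j<\frac12$, $\delta=\sum\delta_j$ and $\Omega^\pm=\sum\Omega_j^\pm$, the two Hamiltonians are

$$H_N^\pm=p^2-\sum_jW_j^\pm\mp\sum_jF_j^\pm\pm\delta\;=\;H\pm\Omega^\pm. \tag{3.7}$$

Since $\Omega^\pm\ge0$, part (b) of the Theorem follows. Since $F_j^\pm\ge0$, we also have

$$0\le\Omega^\pm\le(a+\delta)T. \tag{3.8}$$

### 3.3 Exact solution

Call a function *one-center* if it is a finite sum of terms $Y(x-R)f(r)$ about a single nucleus $R$. Here $Y$ is a homogeneous harmonic polynomial, and $rf(r)$ is a polynomial times $e^{-r}$ or a polynomial times $\mathbf 1_{r<\rho}$.

The functions $t_{n\tau}$, $g_q$, $Tg_q$ and $\widehat V_jg_q$ are all one-center and square integrable. Hence

$$H_N^\pm=\mu_\pm p^2+\lambda_\pm+\sum_{q,q'=1}^{\nu}\mathbf C_{qq'}|\varphi_q\rangle\langle\varphi_{q'}|, \tag{3.9}$$

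with one-center $\varphi_q$, a symmetric matrix $\mathbf C$, $\nu=O(K^2N^3)$, and

$$(\mu_+,\lambda_+)=(1,\delta),\qquad(\mu_-,\lambda_-)=(1-a,\,-a-\delta).$$

The matrix $\mathbf C$ is formed from overlaps of one-center functions and from the numbers $\langle g_q,V_jg_{q'}\rangle$. For the latter there are three cases.

- If either function is centered at $R_j$, the number is again such an overlap.
- If the functions lie in different small balls, it vanishes.
- If they lie in the same small ball about $R_i\neq R_j$, orthogonality cuts off (3.2) at $l=2N$, and the number is again an overlap.

Drop the subscript $\pm$. For $E<\lambda$ put $\kappa^2=(\lambda-E)/\mu$, and let $G=(\mu p^2+\lambda-E)^{-1}$. This is convolution with $e^{-\kappa r}/4\pi\mu r$. The eigenvalue equation for (3.9) is equivalent to

$$\psi=\sum_qc_q\,G\varphi_q,\qquad(\mathbf I+\mathbf C\mathbf A)\,\mathbf c=0,\qquad\mathbf A_{qq'}=\langle\varphi_q,G\varphi_{q'}\rangle. \tag{3.10}$$

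If such a $\psi$ vanishes, then $\mathbf{Ac}=0$ and so $\mathbf c=0$. Thus the levels are the roots of

$$\det\big(\mathbf I+\mathbf C\mathbf A(E)\big)=0, \tag{3.11}$$

and the multiplicity of a level is the nullity of the matrix.

It remains to evaluate the overlaps and $\mathbf A$. The operation $Jf(r)=-\int_r^\infty sf(s)\,ds$ preserves both radial classes above and inverts $r^{-1}d/dr$. For $Y$ of degree $l$, Hobson's formula $Y(\nabla)f=Y\,(r^{-1}d/dr)^lf$ gives

$$Yf=Y(\nabla)J^lf.$$

No surface terms occur, because $J^lf$ has $l$ bounded derivatives when $l\ge1$. Each integral is therefore, up to sign, $Y(\nabla)Y'(\nabla)$ applied to a convolution of two or three radial functions and evaluated at $R-R'$.

For radial functions,

$$(f*f')(r)=\frac{2\pi}{r}\int_0^\infty sf(s)\int_{|r-s|}^{r+s}tf'(t)\,dt\,ds. \tag{3.12}$$

If $rf$ and $rf'$ are piecewise sums of polynomials times exponentials, then so is $r(f*f')$. The kernel of $G$ is of this type. All the integrals are thus elementary. They are continuous in $R-R'$ and $\kappa$, so their values at break points, at $R=R'$ and at $\kappa=1$ are limits of these formulas. This proves (a).

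For example, take $\varphi=e^{-r}/r$ on two centers a distance $R$ apart, with $\mu=1$. Then

$$\langle\varphi,G\varphi'\rangle=\frac{2\pi e^{-R}}{\kappa^2-1}-\frac{4\pi\,(e^{-R}-e^{-\kappa R})}{(\kappa^2-1)^2R},$$

which has the same form as the integrals of [3].

## 4. Results and discussion

### 4.1 The exact wave function

Let $H\psi=-\kappa^2\psi$ with $\kappa>0$ and $\|\psi\|=1$. Fix $j$, take $R_j$ as origin, and put $R_*=\max_i|R_i|$. Let $\Pi_{\ge L}$ project onto angular momenta $l\ge L$ about the origin.

**Lemma 1.**

*(i) Near each nucleus, $\psi=A_i+r_iB_i$ with $A_i$ and $B_i$ real analytic.*

*(ii) $\psi$ is bounded, and $e^{c|x|}\psi\in\mathcal H^1$.*

*(iii) For each $d>0$ there is a $C$ such that, at distance at least $d$ from the nuclei and for all multi-indices $\alpha$,*

$$|\partial^\alpha\psi(x)|\le C\Big(\frac{C|\alpha|}{1+|x|}\Big)^{|\alpha|}.$$

*(iv) There are $r_0$ and $C$ such that, for all $L\ge0$ and $\rho\ge r_0$,*

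$$\|\Pi_{\ge L}\psi\|_{\mathcal H^1(|x|>\rho)}\le C(r_0/\rho)^{L/2}.$$

*Proof.* Statement (i) is Hill's theorem [16]; see also [17, Theorem 1.1]. Statement (ii) is standard [18].

For (iii), $\psi$ is analytic away from the nuclei, so only large $|x|$ needs attention. Given $x_0$, put $\rho=|x_0|/4$ and $\Phi(\xi,t)=\psi(x_0+\rho\xi)\cos\rho t$. Then

$$\nabla_\xi^2\Phi+\big(\kappa^2-V(x_0+\rho\xi)\big)\,\partial_t^2\Phi=0.$$

For large $|x_0|$ this equation is uniformly elliptic on the unit ball of $\mathbb R^4$, and its coefficients obey analytic bounds independent of $x_0$. The interior estimate for such equations [19] gives

$$|\partial_\xi^\alpha\Phi(0)|\le C^{|\alpha|+1}|\alpha|!\,\sup|\Phi|,$$

with $C$ depending only on those bounds and on the ellipticity. This is (iii).

For (iv) we use Agmon's method with a weight that depends on $l$. Take $r_0=\max(2R_*,24Z/\kappa^2)$. Let $\phi(r)=\frac12\log(r/r_0)$ on $[r_0,\rho]$, continued as a constant on either side. Let $w$ multiply the $l$th partial wave by $e^{\min(l,L)\phi(r)}$, and put $v=w\psi$. Testing the Schrödinger equation against $w^2\psi$ gives

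$$\|\nabla v\|^2-\|(\partial_rw)\psi\|^2+\kappa^2\|v\|^2=\langle v,wVw^{-1}v\rangle. \tag{4.1}$$

In each partial wave $|\partial_rw|\le lw/2r$. The centrifugal part of $\|\nabla v\|^2$ then shows that the subtracted term is at most $\frac14\|\nabla v\|^2$.

On a sphere of radius $r>r_0$, the $k$th multipole of $V$ has norm at most $2ZR_*^k/r^{k+1}$. It is a sum of $2k+1$ operators of no greater norm, each shifting $l$ by a fixed amount of size at most $k$. Conjugation by $w$ increases each of these norms by a factor of at most $e^{k\phi}\le(r/r_0)^k$. On that sphere, therefore,

$$\|wVw^{-1}\|\le\frac{2Z}{r}\sum_{k\ge0}(2k+1)2^{-k}=\frac{12Z}{r}\le\frac{\kappa^2}{2}.$$

For $r<r_0$ we have $w=1$. Hence (4.1) yields

$$\tfrac34\|\nabla v\|^2+\tfrac12\kappa^2\|v\|^2\le V[\psi].$$

Finally, $\Pi_{\ge L}v=(\rho/r_0)^{L/2}\,\Pi_{\ge L}\psi$ for $r>\rho$, which proves (iv). ∎

### 4.2 Approximation in the balls

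**Lemma 2.** *There is a $g\in\mathcal S_j$ with $\|\psi-g\|_1\le Ce^{-cN}$ and $|g|^2\le CN$.*

*Proof.* We may assume that $N$ is large. Choose $b'\le b$ so that Lemma 1(i) holds on the closed balls of radius $b'$. Choose $m_0\geq1$ so that, for $m\ge m_0$,

$$\rho_m/8>R_*+b,\qquad\rho_m/8\ge2^{m/2}r_0. \tag{4.2}$$

Put $N'=\lfloor N/m_0\rfloor$ and $s=\lfloor\beta N'\rfloor$, with $\beta>0$ to be fixed below.

*Partition.* We use the cutoffs of Ehrenpreis [20, Section 1.4]. Convolve the indicator of $|x|<3/8$ with $s$ copies of a fixed radial mollifier, scaled to radius $1/8s$. The result $\omega$ is radial, equals $1$ for $|x|\le1/4$, and vanishes for $|x|\ge1/2$. Placing at most one derivative on each mollifier shows that

$$|\partial^\alpha\omega|\le(Cs)^{|\alpha|},\qquad|\alpha|\le s.$$

Set $\sigma_i=\omega((x-R_i)/b')$ and $\theta=1-\sum\sigma_i$. With $\rho_0=b$, set $\eta_0=\omega(x/\rho_0)$ and $\eta_m=\omega(x/\rho_m)-\omega(x/\rho_{m-1})$. For $m\ge1$, $\eta_m$ is supported in $\rho_m/8\le|x|\le\rho_m/2$. Then

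$$\psi=\sum_i(\sigma_iA_i+r_i\sigma_iB_i)+\sum_{m=0}^{m_N}\eta_m\theta\psi+\big(1-\omega(x/\rho_{m_N})\big)\theta\psi. \tag{4.3}$$

The last term is supported in $|x|\ge Nb/4$. By Lemma 1(ii) its norm is $O(e^{-cN})$.

Assign $\sigma_iA_i$ and $\sigma_iB_i$ to the small ball about $R_i$. Assign $\eta_m\theta\psi$ to the ball of radius $\rho_m$ about the origin. Rescale each ball to $|\xi|<1$ and divide the function by $(1-|\xi|^2)^2$. Each resulting function $f$ is supported in $|\xi|\le1/2$. By Lemma 1(i), Lemma 1(iii) and Leibniz' rule,

$$|\partial^\alpha f|\le Q(Qs)^{|\alpha|},\qquad|\alpha|\le s. \tag{4.4}$$

The constant $Q$ is independent of $s$. It is independent of $m$ as well, because (iii) compensates for the rescaling and $\theta=1$ on the support of $\eta_m$ for $m\ge m_0$.

*Polynomials.* By (4.4), the Fourier transform of $f$ satisfies

$$|\hat f(k)|\le C,\qquad|\hat f(k)|\le C\big(\sqrt3\,Qs/|k|\big)^s.$$

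Fix $\beta=1/(8e\sqrt3\,Q)$. Then the region $|k|>N'/8$ contributes at most $CN'^4e^{-s}$ to the inversion integrals for $f$ and $\nabla f$.

In the region $|k|\le N'/8$, replace $e^{ik\cdot\xi}$ by its Taylor polynomial of degree $N'$. On $|\xi|\le1$ the error and its gradient are at most $N'(e/8)^{N'}$. Taking the real part, we obtain a polynomial of degree at most $N'$ that is within $Ce^{-cN}$ of $f$ in $C^1(|\xi|\le1)$.

Multiply back by $(1-|\xi|^2)^2$, undo the scaling, and restore the factor $r_i$ where it occurs. Since $\rho_m\le2bN$, each term of (4.3) is approximated in $\mathcal H^1$ within $Ce^{-cN}$.

*Angular cutoff.* For the small balls, and for $m<m_0$, these approximants already belong to the spans (3.1). For $m\ge m_0$, discard their components with $l>N/m$. This is an orthogonal projection in $\mathcal H^1$, and it commutes with the radial factor $\eta_m$. By Lemma 1(iv) and (4.2), the additional error is at most

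$$\|\eta_m\Pi_{\ge\lfloor N/m\rfloor+1}\psi\|_1\le CN\,2^{-N/4}.$$

There are $O(\log N)$ terms, and each approximant has bounded $L^2$ norm. Summing them proves the lemma. ∎

### 4.3 The energy levels

Fix $k$. Let $\mathcal F$ be the span of all eigenfunctions of $H$ with energy at most $E_k$, and let $\psi_1,\psi_2,\dots$ be an orthonormal eigenbasis of $\mathcal F$ in order of increasing energy. Apply Lemma 2 and (3.6) to each $\psi_i$ and each $j$. Since $\Omega^\pm\ge0$ and $\delta=O(3^{-N})$, we obtain

$$\Omega^\pm[v]\le\varepsilon_N\|v\|^2\quad(v\in\mathcal F),\qquad\varepsilon_N\le Ce^{-cN}. \tag{4.5}$$

Using $\psi_1,\dots,\psi_k$ in the min-max principle gives $E_k^+\le E_k+\varepsilon_N$.

For the lower level, note that there is a spectral gap above $E_k$ and that $H\ge\frac12T-C$. Hence there is a $\gamma>0$ with

$$(H-E_k)[w]\ge\gamma\|w\|_1^2\qquad(w\perp\mathcal F).$$

Let $u$ be normalized and orthogonal to $\psi_1,\dots,\psi_{k-1}$. Write $u=v+w$ with $v\in\mathcal F$ and $w\perp\mathcal F$, so that $Hv=E_kv$. Since $\Omega^-[u]\le2\Omega^-[v]+2\Omega^-[w]$, equations (3.8) and (4.5) give

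$$(H_N^--E_k)[u]\ge\big(\gamma-2a-2\delta\big)\|w\|_1^2-2\varepsilon_N.$$

Both $a$ and $\delta$ tend to zero. For large $N$, therefore,

$$E_k-2\varepsilon_N\le E_k^-(N)\le E_k\le E_k^+(N)\le E_k+\varepsilon_N. \tag{4.6}$$

This proves (1.2). Since $\lambda_\pm\to0$, both levels eventually lie below the continuum and are roots of (3.11).

Now let $u$ be a normalized eigenfunction of $H_N^\pm$ at $E_k^\pm$. Write $u=u_0+u'$, where $u_0$ is the projection of $u$ onto the eigenspace of $H$ at $E_k$. Then

$$(H-E_k)u'=(E_k^\pm-E_k)u\mp\Omega^\pm u.$$

On the complement of that eigenspace, $H-E_k$ has a bounded inverse from $\mathcal H^{-1}$ to $\mathcal H^1$. The Schwarz inequality for $\Omega^\pm$, with (3.8) and (4.5), then gives

$$\|u'\|_1\le C\Big(\varepsilon_N+\sqrt{(a+\delta)\varepsilon_N}+(a+\delta)\|u'\|_1\Big).$$

For large $N$ it follows that $\|u'\|_1\le C\sqrt{\varepsilon_N}$. The Theorem is proved. ∎

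### 4.4 Comparison with one-center expansions

Suppose the Sturmian series of each $V_j$ is truncated at $n\le N$, with any exponent, even one that depends on $N$ or on the energy as in [6]. This retains only angular momenta $l<N$ about $R_j$. The cusps at the other nuclei then limit the rate, much as the electron-electron cusp does in atoms [21].

**Proposition 2.** *Let $\Pi$ project onto $l<N$ about $R_1$. Suppose that $0\le\widetilde W_j\le V_j$ for all $j$ and that $\widetilde W_1=\Pi\widetilde W_1\Pi$. Then the ground-state energy $\widetilde E_N$ of $\widetilde H_N=p^2-\sum\widetilde W_j$ satisfies*

$$\limsup_{N\to\infty}N^5(\widetilde E_N-E_1)>0.$$

*Proof.* Let $\psi$ be the normalized ground state of $H$, which is strictly positive. For normalized $u=\langle\psi,u\rangle\psi+w$, the hypotheses give

$$\widetilde H_N[u]-E_1\ge\gamma\|w\|_1^2+V_1[(1-\Pi)u].$$

Suppose that $\widetilde E_N-E_1=o(N^{-5})$. Applying this inequality to near-minimizers, and using $V_1\le Z_1T$, we find $V_1[(1-\Pi)\psi]=o(N^{-5})$.

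Let $O_t$ be rotation by the angle $t$ about an axis that passes through $R_1$ but not through $R_2$. It preserves the form $V_1$, and $\|O_t-1\|\le\min(2,lt)$ on the $l$th partial wave. Summing over dyadic blocks of $l$ gives

$$V_1[(O_t-1)^3\psi]=o(t^5),\qquad t\to0^+. \tag{4.7}$$

In Lemma 1(i), the $1/r_2$ terms of the Schrödinger equation force $B_2(R_2)=-Z_2\psi(R_2)\ne0$. Let $y\ne0$ be the velocity of $R_2$ under the rotation. At $x=R_2+t\xi$, with $\xi$ bounded,

$$(O_t-1)^3\psi=tB_2(R_2)\big(|\xi+3y|-3|\xi+2y|+3|\xi+y|-|\xi|\big)+O(t^2).$$

The bracket equals $-2|y|$ at $\xi=-y$. The left side of (4.7) is therefore at least $ct^2\cdot t^3$, a contradiction. ∎

These expansions also have size $\nu\asymp N^3$. Their error is thus not $o(\nu^{-5/3})$, whereas that of (3.7) is $O(\exp(-c\nu^{1/3}))$.

To summarize, the program proposed in [3] can be carried out for the actual molecule.

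- It applies to every geometry, every set of positive nuclear charges and every bound level.
- No three-center integral and no numerical quadrature is needed.
- Adding the nuclear repulsion $\sum_{i<j}2Z_iZ_j/R_{ij}$ to $E_k^\pm(N)$ encloses the Born–Oppenheimer surface at every $N$, and the enclosure contains no unknown constant.
- At a given geometry, $d$ correct digits require a determinant of size $O(d^3)$.

The constants in the rate (1.2) have not been estimated, and the numerical conditioning of (3.11) has not been studied.

## References

[1] H. Conroy, J. Chem. Phys. **51**, 3979 (1969).

[2] H. Medel-Cobaxin, A. Alijah and A. V. Turbiner, *About non-existence of the molecular ion $H_3^{++}$*, arXiv:0805.1796.

[3] M. L. Glasser, *Quantum Mechanics of a Simulated Trihydrogen Dication*, arXiv:1403.2121.

[4] V. Fock, Z. Phys. **98**, 145 (1935).

[5] T. Shibuya and C. E. Wulfman, Proc. R. Soc. London A **286**, 376 (1965).

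[6] H. J. Monkhorst and B. Jeziorski, J. Chem. Phys. **71**, 5268 (1979).

[7] C. Duchon, M. C. Dumont-Lepage and J. P. Gazeau, J. Chem. Phys. **76**, 445 (1982).

[8] Z. Papp and W. Plessas, Phys. Rev. C **54**, 50 (1996).

[9] S. Ashida, *Methods for accurate calculations of multi-center integrals of the squared Coulomb potential for lower bounds to energy levels of molecular systems*, RIMS Kôkyûroku **2235**, 142.

[10] N. W. Bazley and D. W. Fox, J. Res. Natl. Bur. Stand. **65B**, 105 (1961); Phys. Rev. **124**, 483 (1961).

[11] P.-O. Löwdin, Phys. Rev. **139**, A357 (1965).

[12] C. A. Beattie and W. M. Greenlee, Proc. R. Soc. Edinburgh A **100**, 107 (1985).

[13] X. Liu, *Explicit Two-Sided Eigenvalue Bounds for Schrödinger Operators with Singular Potentials via Finite Element Method*, arXiv:2605.05177.

[14] Y. Maday and C. Marcati, *Regularity and hp discontinuous Galerkin finite element approximation of linear elliptic eigenvalue problems with singular potentials*, arXiv:1810.09010.

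[15] J. C. Slater, Phys. Rev. **51**, 846 (1937).

[16] R. N. Hill, J. Math. Phys. **25**, 1577 (1984).

[17] S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. Østergaard Sørensen, Commun. Math. Phys. **289**, 291 (2009); arXiv:0806.1004.

[18] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. **10**, 271 (1957).

[20] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

[21] R. N. Hill, J. Chem. Phys. **83**, 1173 (1985).
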